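# Inverse scattering on lattice quantum graphs without symmetry or compact support

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider Schrödinger operators on the metric graph of the hexagonal lattice, the triangular lattice, or $\mathbb Z^d$, $d\ge2$. The edge lengths, edge potentials and $\delta$-couplings are all unknown. The perturbation decays super-exponentially, and the potentials need not be symmetric. We determine exactly what the S-matrix knows, give a necessary and sufficient condition for it to determine the operator, and show that the potentials on a finite subgraph sharing one S-matrix form a product of spheres.

## 1. Introduction

### 1.1 Previous results

Ando, Isozaki, Korotyaev and Morioka [1] studied $-d^2/dx^2+q_e$ on the hexagonal lattice with Kirchhoff conditions. They showed that the S-matrix on an interval of energies determines the potentials, assuming that

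1. every potential is symmetric, $q_e(x)=q_e(1-x)$;
2. the perturbation of the periodic operator has finite support;
3. all edges have length one.

Wu, Yang and Bondarenko [2] treated the square lattice. The strongest result I know is due to Ando, Blåsten, Exner, Isozaki, Korotyaev, Lassas, Lu and Morioka [3]. It also recovers $\delta$-couplings on the square and hexagonal lattices, still under assumptions 1–3. The paper [4] addresses a different question: it recovers the graph when all edges have the same length and the same symmetric potential.

For discrete Schrödinger operators, one energy determines a finitely supported potential [5, 6]. For conductances on finite networks see [8, 9]. For graphs with one cycle, Kurasov [10] recovered the potential from the Titchmarsh–Weyl matrix under a non-resonance condition.

We remove assumptions 1–3. Without assumption 1 uniqueness can fail, and we describe exactly when and how it fails.

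### 1.2 Setting

Let $\Gamma$ be the hexagonal lattice, the triangular lattice, or $\mathbb Z^d$ with $d\ge2$. Let $V$ be its vertex set and $\nu$ its degree. As in [1, 3], fix a known background: a real symmetric $q_0\in L^2(0,1)$ and a number $\alpha_0\in\mathbb R$.

A *configuration* $X$ consists of lengths $\ell_e>0$, real potentials $q_e\in L^2(0,\ell_e)$ and couplings $\alpha_v\in\mathbb R$. For an edge $e=vw$, write $q_{vw}$ for $q_e$ parametrized starting from $v$. We require only that
$$|\ell_{vw}-1|+\|q_{vw}(\ell_{vw}\,\cdot)-q_0\|_{L^2(0,1)}+|\alpha_v-\alpha_0|=O(e^{-a|v|})\quad\text{for every }a>0.\tag{1.1}$$
The Hamiltonian acts as $-\psi''+q_e\psi$ on continuous functions whose outgoing derivatives at each vertex $v$ sum to $\alpha_v\psi(v)$.

The S-matrix $S(\lambda)$ is recalled in §4. It is defined at the *regular* energies, which are all but countably many points of the spectral bands of the background.

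For real $\mu$, let $\Gamma_\mu$ be the subgraph formed by the edges that have $\mu$ as a Dirichlet eigenvalue. For $e=vw\in\Gamma_\mu$, let $\psi_{e,\mu}$ be the real $L^2$-normalized eigenfunction on $e$. Put
$$n_v(\mu)=\sum_{e\in\Gamma_\mu,\ e\ni v}\psi_{e,\mu}'(v)^2,\qquad t_{vw}(\mu)=\log\left|\frac{\psi_{e,\mu}'(v)}{\psi_{e,\mu}'(w)}\right|=-t_{wv}(\mu).$$
A cycle in $\Gamma_\mu$ is *balanced* if the sum of $t_{vw}(\mu)$ around it is zero.

### 1.3 New results

**Theorem A.** *For two configurations $X,\tilde X$ the following are equivalent.*

*(a) $S(\lambda)=\tilde S(\lambda)$ on a bounded infinite set of energies that are regular for both.*

*(b) $S(\lambda)=\tilde S(\lambda)$ at every energy that is regular for both.*

*(c) The configurations have the same edge lengths, the same couplings and the same Dirichlet spectrum on each edge, and $n_v(\mu)=\tilde n_v(\mu)$ for all $v,\mu$.*

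We then call $X$ and $\tilde X$ *isoscattering*. We say that $X$ is *determined* if no other configuration is isoscattering with it.

**Theorem B.** *$X$ is determined if and only if, for every $\mu$, every cycle of $\Gamma_\mu$ is balanced.*

For a finite set of edges $K$, let $\mathrm{Iso}_K(X)$ be the set of configurations that are isoscattering with $X$ and have the same potentials as $X$ outside $K$. Give it the topology of $\bigoplus_{e\in K}L^2(0,\ell_e)$. For a finite connected graph $Y$, let $\beta(Y)$ be its number of independent cycles.

**Theorem C.** *$\mathrm{Iso}_K(X)$ is homeomorphic to the finite or countable product of spheres*
$$\prod_{(\mu,Y)}\mathbb S^{\beta(Y)-1}.$$
*Here $\mu\in\mathbb R$, and $Y$ runs over the connected components of $K\cap\Gamma_\mu$ that contain an unbalanced cycle. The empty product is a point.*

**Corollary.**

*(i) A configuration with symmetric potentials is determined among all configurations, symmetric or not.*

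*(ii) More generally, $X$ is determined if no edge with a non-symmetric potential shares a Dirichlet eigenvalue with an adjacent edge. If the potentials outside a finite set $K$ are symmetric, this holds for a dense $G_\delta$ set of $(q_e)_{e\in K}$.*

*(iii) The main theorem of [1] becomes false if its symmetry hypothesis is simply deleted, even for arbitrarily small smooth potentials on one hexagon.*

Part (i) alone strictly contains the scattering uniqueness statements of [1, 2, 3]. Unlike those papers, we do not discuss reconstruction algorithms.

The proofs rest on a theorem about difference operators at one energy. Let $A$ be the adjacency matrix of $\Gamma$. Its set of thresholds $\tau$ is $\{0,\pm1,\pm3\}$ for the hexagonal lattice, $\{-3,-2,6\}$ for the triangular lattice, and $\{2d-4k:0\le k\le d\}$ for $\mathbb Z^d$.

Fix $E\in\sigma(A)\setminus\tau$. Call $L=A-E+W$ *admissible* if

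- $W$ is real symmetric, and $W_{xy}=0$ unless $x=y$ or $x\sim y$;
- $W_{xy}=O(e^{-a|x|})$ for every $a$;
- $L_{xy}\neq0$ whenever $x\sim y$.

Its scattering matrix $S_L$ is defined in §3.

**Theorem D.** *Two admissible matrices satisfy $S_L=S_{\tilde L}$ if and only if $\tilde L_{xy}=\gamma_xL_{xy}\gamma_y$ for a real, nowhere vanishing function $\gamma$ with $\gamma_x-1=O(e^{-a|x|})$ for every $a$. In particular, one energy determines a super-exponentially decaying diagonal potential.*

**Borrowed ideas.** The reduction of a quantum graph to its vertices is standard [1, 14]. Solutions vanishing on a half-plane go back to Curtis and Morrow [8] and are used in [1, 6]. Those arguments strip layers from a finite domain, which is not possible under (1.1). Proposition 2 replaces layer stripping. The division argument in Lemma 3 follows [12, 7, 13]. Lemma 7 uses Kingman's convexity argument [15] and parallels Agmon's description of positive Bloch solutions.

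## 2. Splitting solutions of lattice equations

### 2.1 Coordinates and cones

Throughout, $|x|=\max_i|x_i|$. We realize the hexagonal and triangular lattices in $\mathbb Z^3$:
$$V_{\rm hex}=\{x\in(2\mathbb Z)^3:\textstyle\sum x_i=0\}\cup\{x\in(2\mathbb Z+1)^3:\sum x_i=-1\},\qquad V_{\rm tri}=\{x\in\mathbb Z^3:\sum x_i=0\}.$$
In both, $x\sim y$ means $|x-y|=1$. In $V_{\rm hex}$ the steps from an even vertex are the permutations of $(1,-1,-1)$, and the steps from an odd vertex are their negatives. In $V_{\rm tri}$ the steps are the permutations of $(1,-1,0)$.

For these two lattices a *direction* is a pair $\omega=(i,j)$ with $i\ne j$. Set $-\omega=(j,i)$ and
$$k_\omega(x)=x_i-x_j,\qquad C_v^\omega=\{x\in V:x_i>v_i,\ x_j<v_j\}.$$
We call $\omega$ *outward at $x$* if $x_i\ge0\ge x_j$.

For $\mathbb Z^d$ a direction is $\omega=(\pm,j)$. Set $-\omega=(\mp,j)$ and
$$k_\omega(x)=\pm x_j,\qquad C_v^\omega=\Big\{x:\pm(x_j-v_j)>\sum_{l\ne j}|x_l-v_l|\Big\}.$$
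We call $\omega$ outward at $x$ if $\pm x_j=|x|$.

For $U\subset V$, let $N[U]$ be $U$ together with its neighbours. The following facts are immediate from the definitions.

- **(C1)** $N[x]\cap C_x^\omega$ is a single vertex $\pi_\omega x\neq x$. It is the unique maximizer of $k_\omega$ on $N[x]$. The map $\pi_\omega$ is a bijection with inverse $\pi_{-\omega}$.
- **(C2)** If $x=v$ or $N[x]$ meets $C_v^\omega$, then $\pi_\omega x\in C_v^\omega$.
- **(C3)** If $x\ne v$, some cone $C_x^\omega$ misses $N[v]$. (Take a coordinate in which $x$ and $v$ differ, and a cone in which that difference grows.)
- **(C4)** Every vertex has an outward direction. If $\omega$ is outward at $x$, then $|x|\le2|y|$ for all $y\in C_x^\omega$.

Let $\mathcal D$ be the space of functions on $V$ that are $O(e^{-a|x|})$ for every $a$. Let $\mathcal E$ be the space of those that are $O(e^{a|x|})$ for some $a$. We use the bilinear pairing $\langle f,u\rangle=\sum_x f(x)u(x)$.

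In this section $L$ is any real symmetric matrix with bounded entries such that $L_{xy}=0$ for $y\notin N[x]$ and $\inf_{x\sim y}|L_{xy}|>0$. Then $\langle Lf,u\rangle=\langle f,Lu\rangle$ for $f\in\mathcal D$ and $u\in\mathcal E$. Put
$$\mathcal N(L)=\{u\in\mathcal E:Lu=0\}.$$

**Lemma 1.** *For all $v,\omega$ there is a real function $G_v^\omega$, supported in $C_v^\omega$, with $LG_v^\omega=\delta_v$ and $|G_v^\omega(x)|\le e^{c|x-v|}$. The constant $c$ depends only on $L$.*

*Proof.* Write $k=k_\omega$ and $\pi=\pi_\omega$. Set $G=0$ on $\{k\le k(v)\}$. By (C1), we can define the remaining values by induction on $k$:
$$L_{x,\pi x}\,G(\pi x)=\delta_v(x)-\sum_{y\in N[x]\setminus\{\pi x\}}L_{xy}G(y).$$
This equation holds trivially when $k(\pi x)\le k(v)$. Hence $LG=\delta_v$.

By (C2) and induction, $G$ vanishes outside $C_v^\omega$. The recursion gives $|G|\le C^n$ on $\{k\le k(v)+n\}$, and $k(x)-k(v)\le2|x-v|$. ∎

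We record three consequences. First,
$$f(v)=\langle Lf,G_v^\omega\rangle\qquad(f\in\mathcal D),\tag{2.1}$$
so $L$ is injective on $\mathcal D$.

Second, on $N[v]$ the function $G_v^\omega$ vanishes except at $w=\pi_\omega v$, where it equals $1/L_{vw}$.

Third, let $\rho\in\mathcal E$, and choose an outward direction $\omega(x)$ at each $x\in\operatorname{supp}\rho$. By (C4) the following sum is locally finite, and
$$z=\sum_x\rho(x)G_x^{\omega(x)}\quad\text{satisfies}\quad z\in\mathcal E,\quad Lz=\rho.\tag{2.2}$$

### 2.2 The splitting

Call $u\in\mathcal N(L)$ *good at $v$* if it vanishes on $N[C_v^\omega]$ for some $\omega$.

**Proposition 2.** *Every $u\in\mathcal N(L)$ with $u(v)=0$ is a finite sum of solutions that are good at $v$.*

*Proof.* We may assume $v=0$, using a translation or, for odd $v\in V_{\rm hex}$, the automorphism $x\mapsto v-x$. These maps take cones to cones.

**The lattice $\mathbb Z^d$.** Let $\Omega_\pm=\{\pm x_1\ge\sum_{l\ge2}|x_l|\}$. This set contains $N[C_0^{(\pm,1)}]$. Let $\chi$ be the indicator function of $\{x_1\ge1\}$, and put $\rho=L(\chi u)$.

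The function $\rho$ is supported in $\{x_1\in\{0,1\}\}$. At $\mathbf e_1=(1,0,\dots,0)$ it equals $-L_{\mathbf e_1,0}\,u(0)=0$. So each $x\in\operatorname{supp}\rho$ has an outward direction $\omega(x)=(\pm,j)$ with $j\ge2$. For $y\in C_x^{\omega(x)}$,
$$|y_j|>|x|+|y_1-x_1|\ge|y_1|.$$
Hence the function $z$ in (2.2) vanishes on $\Omega_+\cup\Omega_-$. Now
$$u=(\chi u-z)+\big((1-\chi)u+z\big).$$
Both terms lie in $\mathcal N(L)$. The first vanishes on $\Omega_-$. The second vanishes on $\Omega_+$, because $u(0)=0$.

**The hexagonal and triangular lattices.** Here $N[C_0^{(i,j)}]\subset\{x_i\ge0\ge x_j\}$. So every element of $\mathcal N(L)$ supported in one of the open half-planes $\{x_i>0\}$ or $\{x_i<0\}$ is good.

*Step 1: reduction to $u=0$ on $N[0]$.* List the directions as
$$(1,2),\ (1,3),\ (2,3),\ (2,1),\ (3,1),\ (3,2).$$
Two consecutive cones at $0$ lie in a common open half-plane. So $G_0^\omega-G_0^{\omega'}$ is good for consecutive $\omega,\omega'$.

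For each $y\sim0$ choose $\omega(y)$ with $\pi_{\omega(y)}0=y$, and put
$$u^0=\sum_{y\sim0}L_{0y}\,u(y)\,G_0^{\omega(y)}.$$
The coefficients sum to $(Lu)(0)=0$. Hence $u^0$ is a linear combination of the good differences above. It agrees with $u$ on $N[0]$. Subtracting it, we may assume $u=0$ on $N[0]$.

*Step 2: six sectors.* Give a coordinate the sign $+$ if it is $\ge0$, and the sign $-$ otherwise. Every $x\ne0$ has coordinates of both signs. So $V\setminus\{0\}$ splits into sectors $\Sigma_k$, $k\in\mathbb Z/6$, with sign patterns
$$(+,-,-),\ (+,+,-),\ (-,+,-),\ (-,+,+),\ (-,-,+),\ (+,-,+).$$
Two patterns differ in exactly one place if and only if they are cyclically consecutive.

Suppose an edge changes the signs of two coordinates $i,j$. In $V_{\rm hex}$, its even endpoint has $x_i=x_j=0$ and is therefore $0$. In $V_{\rm tri}$, its endpoints have $(x_i,x_j)=(0,-1)$ and $(-1,0)$. In both cases the edge lies within $N[0]$, where $u=0$.

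Let $\chi_k$ be the indicator function of $\Sigma_k$. It follows that $L(\chi_ku)$ is supported in $\Sigma_{k-1}\cup\Sigma_k\cup\Sigma_{k+1}$. Since $Lu=0$, we obtain
$$\chi_kL(\chi_ku)=-\chi_kL(\chi_{k-1}u)-\chi_kL(\chi_{k+1}u).$$
Therefore
$$L(\chi_ku)=\rho_k-\rho_{k-1},\qquad\text{where }\ \rho_k=\chi_{k+1}L(\chi_ku)-\chi_kL(\chi_{k+1}u).$$

The function $\rho_k$ is supported in $\Sigma_k\cup\Sigma_{k+1}$, which has the form $\{x_i\ge0>x_j\}$. Apply (2.2) with the constant direction $(i,j)$. This gives $z_k\in\mathcal E$, supported in the same set, with $Lz_k=\rho_k$. Put
$$u_k=\chi_ku-z_k+z_{k-1}.$$
Then $u_k\in\mathcal N(L)$ and $\sum_ku_k=u$.

The support of $u_k$ lies in three consecutive sectors. Their union is $\{x_i<0\}$ or $\{x_i\ge0\}\setminus\{0\}$ for some $i$. In the first case $u_k$ is good.

In the second case, note that the edges between $\{x_i=-1\}$ and $\{x_i=0\}$ form a single bi-infinite path through all vertices of these two sets. At a vertex with $x_i=-1$, the equation $Lu_k=0$ involves only its two neighbours on this path, with nonzero coefficients. Since $u_k(0)=0$, it follows that $u_k=0$ on $\{x_i=0\}$. So $u_k$ is supported in $\{x_i>0\}$ and is good. ∎

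## 3. Scattering at one energy

### 3.1 The free operator

Identify $V$ with one copy of $\mathbb Z^d$, or two copies in the hexagonal case. Here $d=2$ for the hexagonal and triangular lattices. Put $\hat f(z)=\sum_n f(n)z^n$. The functions $\hat f$ with $f\in\mathcal D$ are exactly the holomorphic functions on $(\mathbb C^*)^d$.

The operator $A$ becomes multiplication by a matrix $A(z)$. Let $p(z)=\det(A(z)-E)$ and $B(z)=(1+z_1+z_2)(1+z_1^{-1}+z_2^{-1})$. Then
$$p=E^2-B\ \ (\text{hexagonal}),\qquad p=B-3-E\ \ (\text{triangular}),\qquad p=\sum_j(z_j+z_j^{-1})-E\ \ (\mathbb Z^d).$$
The critical values of $B$ on the unit torus $\mathbb T^2$ are $0,1,9$. So in all three cases, for $E\in\sigma(A)\setminus\tau$, the Fermi surface $\Phi=\{p=0\}\cap\mathbb T^d$ is nonempty and $dp\ne0$ on it.

Let $\ell^{2,s}=\{f:(1+|x|)^sf\in\ell^2\}$. We use the standard limiting absorption principle for $A$ (see [7, §6]), in the following form.

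- The limits $R_\pm=(A-E\mp i0)^{-1}:\ell^{2,1}\to\ell^{2,-1}$ exist and are bounded. They have symmetric kernels, and $(A-E)R_\pm f=R_\pm(A-E)f=f$.
- We have $R_+-R_-=2\pi i\,\mathcal F^*\mathcal F$. Here $\mathcal Ff(z)$, for $z\in\Phi$, is the orthogonal projection of $\hat f(z)$ onto $\ker(A(z)-E)$. The map $\mathcal F$ is bounded from $\ell^{2,1}$ to the space $\mathbf h$ of $L^2$ sections of these kernels, for a suitable smooth measure on $\Phi$.

**Lemma 3.** *For $f\in\mathcal D$, we have $\mathcal Ff=0$ if and only if $f\in(A-E)\mathcal D$. In that case $R_\pm f\in\mathcal D$.*

*Proof.* We first check that the Laurent polynomial $p$ is irreducible.

In the hexagonal and triangular cases, $\pm p=B-\theta^2$ with $0<\theta<3$ and $\theta\ne1$. We have
$$z_1z_2(B-\theta^2)=(1+z_1)z_2^2+\big((1+z_1)^2+(1-\theta^2)z_1\big)z_2+z_1(1+z_1).$$
The three coefficients have no common factor. The discriminant is
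$$\big((1+z_1)^2-(1+\theta)^2z_1\big)\big((1+z_1)^2-(1-\theta)^2z_1\big).$$
The first factor has simple zeros that the second does not share. So the discriminant is not a square.

For $\mathbb Z^d$, put $\zeta=\sum_{j\ge2}(z_j+z_j^{-1})$. Then $z_1p=z_1^2+(\zeta-E)z_1+1$ has discriminant $(\zeta-E-2)(\zeta-E+2)$. Since $E\notin\tau$, the number $E+2$ is an attained, non-critical value of $\zeta$. Again the discriminant is not a square. In all cases $p$ is irreducible by Gauss's lemma.

Now suppose $\mathcal Ff=0$. On $\Phi$, the vector $\hat f(z)$ lies in the range of $A(z)-E$. So the holomorphic function $F=\operatorname{adj}(A(z)-E)\hat f$ vanishes on $\Phi$.

Near a point of $\Phi$, the complex hypersurface $\{p=0\}$ is the complexification of $\Phi$. Hence $F$ vanishes on an open subset of this hypersurface. The regular part of an irreducible variety is connected and dense, so $F=0$ on all of $\{p=0\}$.

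Thus $F/p$ is holomorphic outside $\{p=0,\ dp=0\}$. This set has codimension at least two, so $F/p$ extends holomorphically to $(\mathbb C^*)^d$. Therefore $F/p=\hat h$ with $h\in\mathcal D$ and $(A-E)h=f$. Then $R_\pm f=h$. The converse is clear. ∎

### 3.2 The scattering matrix

Fix a sign $\varepsilon=\pm$ and write $R=R_\varepsilon$. Let $L=A-E+W$ be admissible. Then §2 applies to $L$, and $W\mathcal E\subset\mathcal D$.

The operator $I+RW$ is invertible on $\ell^{2,-1}$. Since $RW$ is compact, it suffices to check injectivity. Suppose $u=Rf$ with $f=-Wu\in\mathcal D$. Then $\langle\bar f,Rf\rangle=-\langle W\bar u,u\rangle$ is real. Its imaginary part is $\varepsilon\pi\|\mathcal Ff\|^2$, so $\mathcal Ff=0$. By Lemma 3, $u\in\mathcal D$. Since $Lu=0$, (2.1) gives $u=0$.

For $\varphi\in\mathbf h$ define
$$u_\varphi=(I+RW)^{-1}\mathcal F^*\varphi\in\mathcal N(L),\qquad S_L\varphi=\varphi-2\pi i\varepsilon\,\mathcal FWu_\varphi .$$
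This is the usual stationary S-matrix. The identities
$$u_\varphi=\mathcal F^*\varphi-R_\varepsilon Wu_\varphi=\mathcal F^*S_L\varphi-R_{-\varepsilon}Wu_\varphi$$
say that $u_\varphi$ has incoming data $\varphi$ and outgoing data $S_L\varphi$.

**Lemma 4.** *If $f\in\mathcal D$ and $\langle f,u_\varphi\rangle=0$ for all $\varphi$, then $f\in L\mathcal D$.*

*Proof.* The transpose $I+WR$ of $I+RW$ is invertible on $\ell^{2,1}$. Write $f=(I+WR)h$. Then $h=f-WRh\in\mathcal D$, and
$$0=\langle f,u_\varphi\rangle=\langle h,\mathcal F^*\varphi\rangle\quad\text{for all }\varphi.$$
Thus $\mathcal F\bar h=0$. By Lemma 3, $\bar h\in(A-E)\mathcal D$. The same then holds for $h$, so $Rh\in\mathcal D$. Finally, $LRh=h+WRh=f$. ∎

### 3.3 Proof of Theorem D

Suppose $S_L=S_{\tilde L}$, and put $P=\tilde L-L$.

*Step 1: a correspondence between growing solutions.* We have $\mathcal F(\tilde W\tilde u_\varphi-Wu_\varphi)=0$. By Lemma 3,
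$$u_\varphi-\tilde u_\varphi=R(\tilde W\tilde u_\varphi-Wu_\varphi)\in\mathcal D.$$
So for every $u\in\mathcal N(L)$,
$$\langle Pu,\tilde u_\varphi\rangle=\langle P\tilde u_\varphi,u\rangle=\langle L(u_\varphi-\tilde u_\varphi),u\rangle=0.$$
By Lemma 4 for $\tilde L$, there is $f\in\mathcal D$ with $\tilde Lf=Pu=\tilde Lu$. It is unique by (2.1). Hence $Ju=u-f$ defines a linear map $J:\mathcal N(L)\to\mathcal N(\tilde L)$. By (2.1) again,
$$(Ju)(v)=u(v)-\langle Pu,\tilde G_v^\omega\rangle\qquad\text{for every direction }\omega.\tag{3.1}$$

*Step 2: $J$ is a multiplication operator.* If $u$ vanishes on $N[C_v^\omega]$, then $u(v)=0$ and $Pu=0$ on $C_v^\omega$. So $(Ju)(v)=0$ by (3.1). By Proposition 2, $(Ju)(v)=0$ whenever $u(v)=0$. Hence there are numbers $g_v$ with
$$(Ju)(v)=g_vu(v)\qquad\text{for all }u\in\mathcal N(L).$$

To estimate $g_v$, fix a direction $\eta$, let $w=\pi_{-\eta}v$, and take $u=L_{wv}(G_w^\eta-G_w^{-\eta})$. This is a real element of $\mathcal N(L)$ with $u(v)=1$ and $|u(x)|\le Ce^{c|x-v|}$, uniformly in $v$.

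Use (3.1) with $\omega$ outward at $v$. It shows that $g_v$ is real. On $C_v^\omega$ we have $|y|\ge|v|/2$ and $|y-v|\le3|y|$. Taking $c$ large enough for both $L$ and $\tilde L$, we get for every large $a$
$$|g_v-1|\le C_a\sum_{|y|\ge|v|/2}e^{-(a-6c)|y|}.$$
So $g-1\in\mathcal D$.

*Step 3: the gauge.* Fix $v$. The function $\phi(y)=\tilde L_{vy}g_y$ is supported in $N[v]$. For $u\in\mathcal N(L)$ we have $\langle\phi,u\rangle=(\tilde LJu)(v)=0$. By Lemma 4, $\phi=Lf$ with $f\in\mathcal D$. By (2.1) and (C3), $f(x)=0$ for $x\ne v$. Writing $\gamma_v=f(v)$, we obtain
$$\tilde L_{vy}\,g_y=\gamma_vL_{vy}\qquad\text{for all }v,y.$$
In particular $\gamma$ is real and $\gamma-1\in\mathcal D$. For $v\sim w$, the symmetry of $L$ and $\tilde L$ gives
$$\gamma_vg_v=g_vg_w\tilde L_{vw}/L_{vw}=\gamma_wg_w.$$
So $\gamma g$ is constant. It tends to $1$ at infinity, hence equals $1$. Therefore $\tilde L=\gamma L\gamma$.

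*The converse.* Suppose $\tilde L=\gamma L\gamma$. Put $\tilde u=u_\varphi/\gamma=u_\varphi+h$, where $h\in\mathcal D$. Then $\tilde L\tilde u=0$, so $\tilde W\tilde u=Wu_\varphi-(A-E)h$. Applying $R$ gives $(I+R\tilde W)\tilde u=\mathcal F^*\varphi$, that is, $\tilde u=\tilde u_\varphi$. Applying $\mathcal F$ gives $S_{\tilde L}\varphi=S_L\varphi$.

*Diagonal potentials.* If $W$ and $\tilde W$ are diagonal, then $\gamma_v\gamma_w=1$ on every edge. Since $\gamma\to1$ at infinity, $\gamma\equiv1$. ∎

## 4. What the S-matrix of the quantum graph determines

### 4.1 Facts about one edge

On $e=vw$, solve $-y''+q_{vw}y=\lambda y$ with $(y(0),y'(0))=(1,0)$ and with $(y(0),y'(0))=(0,1)$. Let $c_{vw}(\lambda)$ and $s_e(\lambda)$ be the respective values at $\ell_e$. The function $s_e$ does not depend on the orientation. Put $m_{vw}=-c_{vw}/s_e$. Write $c_0,s_0$ for the functions of the background edge.

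We use the following classical facts. See [11], and [16] for the asymptotics in (S2).

- **(S1)** $s_e$ is entire of order $1/2$. Its zeros are simple and are the Dirichlet eigenvalues $\mu_1<\mu_2<\cdots$. Also $s_e(-\kappa^2)\sim e^{\kappa\ell_e}/(2\kappa)$ as $\kappa\to+\infty$. Hence knowing $s_e$ is equivalent to knowing $\ell_e$ and the Dirichlet spectrum.
- **(S2)** $m_{vw}$ is meromorphic and real on $\mathbb R$, with $\operatorname{Im}m_{vw}>0$ in the upper half-plane. Also $m_{vw}(-\kappa^2)=-\kappa+o(1)$.
- **(S3)** At a Dirichlet eigenvalue $\mu$, put $b_e(\mu)=1/|\partial_\lambda s_e(\mu)|$. Then
$$-\operatorname*{Res}_{\lambda=\mu}m_{vw}=\psi_{e,\mu}'(v)^2=b_e(\mu)\,e^{t_{vw}(\mu)},\qquad e^{t_{vw}(\mu)}=|c_{vw}(\mu)|.$$
Moreover $b_e(\mu_n)\asymp n^2$.
- **(S4)** (Pöschel–Trubowitz [11, Chapters 3–4].) Consider the real $L^2(0,\ell_e)$ potentials with the same Dirichlet spectrum as $q_e$. The map $\tilde q\mapsto(\tilde t_{vw}(\mu_n))_{n\ge1}$ is a homeomorphism from this set onto the Hilbert space of real sequences with $\sum n^2t_n^2<\infty$.

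The functions $c_{vw}$ and $s_e$ are locally Lipschitz in $(\ell_e,q_{vw}(\ell_e\,\cdot))$, locally uniformly in $\lambda$. By (1.1), $c_{vw}-c_0$ and $s_{vw}-s_0$ therefore decay super-exponentially in $v$, locally uniformly in $\lambda$.

### 4.2 The vertex matrix and the S-matrix

A solution on $e=vw$ with endpoint values $u(v),u(w)$ has outgoing derivative $m_{vw}u(v)+u(w)/s_e$ at $v$. So the vertex conditions read $M(\lambda)u=0$, where
$$M_{vw}=\frac1{s_{vw}}\quad(v\sim w),\qquad M_{vv}=Q_v:=\sum_{w\sim v}m_{vw}-\alpha_v.$$
For the background,
$$s_0M=A-E(\lambda),\qquad E(\lambda)=\nu c_0(\lambda)+\alpha_0s_0(\lambda).$$
The spectral bands of the background are $\{\lambda:E(\lambda)\in\sigma(A)\}$; see [14].

Call a real $\lambda$ *regular* if $E(\lambda)\in\sigma(A)\setminus\tau$ and none of $s_0(\lambda)$, $s_e(\lambda)$ vanishes. Then $L(\lambda)=s_0(\lambda)M(\lambda)$ is admissible at the energy $E(\lambda)$. The generalized eigenfunctions of the quantum graph are the functions $u_\varphi$ continued along the edges. Its S-matrix is
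$$S(\lambda)=S_{L(\lambda)},\qquad\varepsilon=\operatorname{sgn}E'(\lambda).$$
Here $E'(\lambda)\neq0$, because $E/\nu$ is a Hill discriminant and $|E(\lambda)|<\nu$. Nothing below depends on which sign is used.

*Agreement with [1].* In the setting of [1], the amplitude is defined on the edges as $\widehat{\mathcal F}^{(0)}(q\psi)$, where
$$\psi=\widehat{\mathcal F}^{(0)*}\varphi-(H_0-\lambda-i0)^{-1}q\psi.$$
Up to normalization, $\widehat{\mathcal F}^{(0)}=\mathcal F\Theta$, where
$$(\Theta F)(v)=\sum_{w\sim v}\int_0^1\frac{\sin\sqrt\lambda(1-x)}{\sqrt\lambda}\,F_{vw}(x)\,dx.$$
The vertex values of $(H_0-\lambda-i0)^{-1}F$ are $-R\Theta F$. So $u=\psi|_V$ satisfies $\Theta(q\psi)=(A-E)u=-Wu$. Up to normalizing factors independent of $q$, it follows that $u=u_\varphi$ and that the amplitude is $\mathcal FWu_\varphi$, as here.

### 4.3 Removing the gauge

At each energy, Theorem D leaves a free factor $\gamma_v$ at each vertex. Property (S2) removes it.

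**Proposition 5.** *Condition (a) of Theorem A implies $M\equiv\tilde M$.*

*Proof.* At each energy in (a), Theorem D gives $\tilde Q_v=\gamma_v^2Q_v$ and $\tilde s_{vw}=s_{vw}/(\gamma_v\gamma_w)$. Hence
$$\tilde Q_v\tilde Q_w\tilde s_{vw}^{\,2}=Q_vQ_ws_{vw}^2\qquad(v\sim w).\tag{4.1}$$
Both sides are meromorphic in $\mathbb C$, so (4.1) holds identically.

Let $r_v=\tilde Q_v/Q_v$. Take a real $\lambda$ outside the countable set of zeros of all the functions $s_0,E,s_e,\tilde s_e,Q_v,\tilde Q_v$. By (4.1), $r_v(\lambda)r_w(\lambda)>0$ on every edge. So the sign of $r_v(\lambda)$ does not depend on $v$. As $|v|\to\infty$, both $Q_v(\lambda)$ and $\tilde Q_v(\lambda)$ tend to $-E(\lambda)/s_0(\lambda)\ne0$. The common sign is therefore positive. By continuity, $r_v$ takes no negative value on $\mathbb R$.

For non-real $\lambda$, (S2) shows that $Q_v(\lambda)$ and $\tilde Q_v(\lambda)$ lie in the same open half-plane. So $r_v(\lambda)$ is not a negative number there either.

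Thus the meromorphic function $r_v$ omits $(-\infty,0)$. It is constant by Picard's theorem. By (S2),
$$Q_v(-\kappa^2)=-\nu\kappa-\alpha_v+o(1),\tag{4.2}$$
so the constant is $1$. Now (4.1) gives $\tilde s_e^2=s_e^2$, and (S1) gives $\tilde s_e=s_e$. ∎

### 4.4 Proof of Theorem A

Clearly $M\equiv\tilde M$ implies (b), and (b) implies (a). By Proposition 5, it remains to show that $M\equiv\tilde M$ is equivalent to (c).

By (S1), $s_e=\tilde s_e$ is equivalent to equality of the lengths and the Dirichlet spectra of $e$.

By (S3), the residue of $Q_v$ at $\mu$ is $-n_v(\mu)$. By (4.2), $Q_v$ also determines $\alpha_v$.

Conversely, suppose $n_v=\tilde n_v$ and $\alpha_v=\tilde\alpha_v$. The Herglotz functions $Q_v$ and $\tilde Q_v$ then have the same representing measure, so their difference is affine in $\lambda$. By (4.2) the difference is zero. ∎

## 5. The isoscattering set

### 5.1 The equations at one eigenvalue

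Suppose two configurations have the same lengths, couplings and Dirichlet spectra. Then they have the same graphs $\Gamma_\mu$ and the same weights $b_e(\mu)$. By Theorem A and (S3), they are isoscattering if and only if, for each $\mu$,
$$\sum_{w:\,vw\in Y}b_{vw}\,e^{\tilde t_{vw}}=\sum_{w:\,vw\in Y}b_{vw}\,e^{t_{vw}}\qquad\text{at every vertex }v\text{ of }Y,\tag{5.1}$$
with $Y=\Gamma_\mu$.

We study (5.1) on an arbitrary connected, locally finite graph $Y$ with at least one edge. The weights satisfy $b_{vw}=b_{wv}>0$, and $t,\tilde t$ are real and antisymmetric. Call $t$ *exact* if $t_{vw}=f(w)-f(v)$ for some function $f$. This is equivalent to every cycle being balanced.

**Lemma 6.** *Suppose $b$ is bounded, $t$ and $\tilde t$ are absolutely summable, and $t$ is exact. Then (5.1) implies $\tilde t=t$.*

*Proof.* The function $f$ is bounded because $t$ is summable. Multiply (5.1) by $e^{2f(v)}$:
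$$\sum_w b_{vw}\,e^{f(v)+f(w)}\big(e^{\tilde t_{vw}-t_{vw}}-1\big)=0.$$
Sum over $v$. The double sum converges absolutely. Grouping the two orientations of each edge gives
$$\sum_{\{v,w\}\in Y}b_{vw}\,e^{f(v)+f(w)}\big(2\cosh(\tilde t_{vw}-t_{vw})-2\big)=0.$$
Every term is nonnegative, so $\tilde t=t$. ∎

**Lemma 7.** *If $Y$ is finite and $t$ is not exact, the set $Z$ of solutions $\tilde t$ of (5.1) is homeomorphic to $\mathbb S^{\beta(Y)-1}$.*

*Proof.* Fix a spanning tree and a root. Let $\mathcal H\cong\mathbb R^{\beta(Y)}$ be the space of antisymmetric edge functions that vanish on the tree. Each $\tilde t$ is uniquely of the form
$$\tilde t_{vw}=a_{vw}+f(w)-f(v),\qquad a\in\mathcal H,\quad f(\text{root})=0.$$
Let $n_v>0$ be the right side of (5.1). Define the matrix $T(a)$ by $T(a)_{vw}=b_{vw}e^{a_{vw}}/n_v$ for $vw\in Y$, with all other entries zero. It is nonnegative and irreducible. Equation (5.1) says
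$$T(a)\,e^f=e^f.$$

Let $\Lambda(a)$ be the spectral radius of $T(a)$. By the Perron–Frobenius theorem, a solution $f$ exists if and only if $\Lambda(a)=1$. It is then unique and depends continuously on $a$. So $Z$ is homeomorphic to $\{\Lambda=1\}$. The function $\Lambda$ has three properties.

- *It is convex.* The sum of the entries of $T(a)^k$ is a positive combination of exponentials of linear functions of $a$. Its $k$-th root is therefore log-convex, and it tends to $\Lambda(a)$ as $k\to\infty$.
- *It is even.* The matrix $T(-a)$ is conjugate to the transpose of $T(a)$ by $\operatorname{diag}(n_v)$.
- *It tends to $\infty$ as $|a|\to\infty$.* For an oriented cycle of length $k$, $\Lambda(a)^k$ is at least the product of the entries of $T(a)$ along the cycle. Apply this to the fundamental cycles of the tree, in both orientations.

Since $t\in Z$, there is $a$ with $\Lambda(a)=1$. Convexity and evenness give $\Lambda(0)\le1$.

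If $\Lambda(0)=1$, then $Z$ contains an exact element. By Lemma 6 applied to that element, it equals $t$, a contradiction. So $\Lambda(0)<1$.

Hence $\{\Lambda\le1\}$ is a compact convex body with $0$ in its interior. Its boundary $\{\Lambda=1\}$ is homeomorphic to $\mathbb S^{\beta(Y)-1}$. ∎

### 5.2 Proof of Theorem C

Edges outside $K$ cancel from (5.1). So the equations decouple over the pairs $(\mu,Y)$, where $Y$ is a component of $K\cap\Gamma_\mu$. Let $Z(\mu,Y)$ be the solution set for one pair. By Lemmas 6 and 7, it is a point if all cycles of $Y$ are balanced, and a sphere $\mathbb S^{\beta(Y)-1}$ otherwise.

By Theorem A, (S3) and (S4), $\mathrm{Iso}_K(X)$ is homeomorphic to the set of $\tilde t\in\prod Z(\mu,Y)$ with
$$\|\tilde t\|^2:=\sum_{(\mu,Y)}\sum_{e\in Y}b_e(\mu)\,\tilde t_e(\mu)^2<\infty,$$
in the topology of this norm.

Summing (5.1) over the vertices of $Y$ gives $\sum_Yb_e\cosh\tilde t_e=\sum_Yb_e\cosh t_e$. So every element of $Z(\mu,Y)$ satisfies
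$$\sum_{e\in Y}b_e\tilde t_e^{\,2}\le2\sum_{e\in Y}b_e(\cosh t_e-1)=:\epsilon(\mu,Y).$$
Since $\|t\|<\infty$ and $t$ is bounded, $\sum\epsilon(\mu,Y)<\infty$. Hence every element of the product has finite norm, and the tails are uniformly small. The norm topology therefore coincides with the product topology. ∎

### 5.3 Proof of Theorem B

Suppose some $\Gamma_\mu$ contains an unbalanced cycle. Take $K$ to be that cycle. By Theorem C, $\mathrm{Iso}_K(X)$ has a factor $\mathbb S^0$, so $X$ is not determined.

Conversely, suppose all cycles are balanced, and let $\tilde X$ be isoscattering with $X$. By Theorem A the lengths, couplings and Dirichlet spectra agree. Fix $\mu$. We check the hypotheses of Lemma 6 on $\Gamma_\mu$; they are trivial if $\Gamma_\mu$ is finite.

If $\Gamma_\mu$ is infinite, then $s_0(\mu)=0$. Since $q_0$ is symmetric, $|c_0(\mu)|=1$. So $t_{vw}(\mu)=\log|c_{vw}(\mu)|$ decays super-exponentially, and so does $\tilde t_{vw}(\mu)$. Also $b_e(\mu)\to1/|\partial_\lambda s_0(\mu)|$ as $e\to\infty$ in $\Gamma_\mu$, so $b$ is bounded.

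Lemma 6, applied to each component of $\Gamma_\mu$, gives $\tilde t(\mu)=t(\mu)$. By (S4), $\tilde q_e=q_e$ on every edge. ∎

### 5.4 Proof of the Corollary

(i) For a symmetric potential, each Dirichlet eigenfunction is even or odd about the midpoint. So $t_{vw}(\mu)=0$, and Theorem B applies.

(ii) Under the hypothesis, no edge with a non-symmetric potential lies on a cycle of any $\Gamma_\mu$. So all cycles are balanced.

For genericity, fix $e\in K$, an adjacent edge $e'$, and indices $m,n$. The condition $\mu_m(e)\ne\mu_n(e')$ is open. It is dense because we can add a small constant to $q_e$. Now apply Baire's theorem.

(iii) Take a hexagon $v_1,\dots,v_6$ and any non-symmetric $q\in C_c^\infty(0,1)$. Define, with indices mod 6,
$$q_{v_jv_{j+1}}(x)=q(x),\qquad\tilde q_{v_jv_{j+1}}(x)=q(1-x),$$
and let all other potentials vanish. Reversal leaves each $s_e$ unchanged and interchanges $m_{v_jv_{j+1}}$ with $m_{v_jv_{j-1}}$. So $M\equiv\tilde M$, and the S-matrices coincide. ∎

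### 5.5 An example supported on one edge

Take unit lengths, Kirchhoff conditions and $q_0=0$. By (S4), there is an arbitrarily small potential on a single edge $e$ with Dirichlet spectrum $\{n^2\pi^2\}$, with $t_e(\pi^2)\ne0$, and with $t_e(n^2\pi^2)=0$ for $n\ge2$. Let $X$ have this potential on $e$ and zero potential elsewhere.

For every finite connected $K$ containing a cycle through $e$, Theorem C gives
$$\mathrm{Iso}_K(X)\cong\mathbb S^{\beta(K)-1}.$$
So $X$ lies in isoscattering families of arbitrarily large dimension.

Now let $K$ be a cycle through $e$, and let $\tilde X$ be the second point of $\mathrm{Iso}_K(X)$. If $\tilde t(\pi^2)$ and $t(\pi^2)$ agreed on one edge of $K$, then (5.1) would propagate the equality around the cycle. Hence $\tilde X$ has a nonzero potential on every edge of $K\setminus\{e\}$. The cycle can be arbitrarily long. Without symmetry, therefore, the S-matrix need not even bound the support of the potential.
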